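\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Eval}{\mathsf{Eval}}

\title{Corner-Free Sets of Behrend Type over Finite Fields\\ Are Exponentially Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is open whether a corner-free subset of $\F_2^n\times\F_2^n$ can have size $4^{n-o(n)}$, or equivalently whether three players can solve the Eval problem over $\F_2^n$ with $o(n)$ bits in the Number On the Forehead (NOF) model. Over the integers, Behrend's construction gives such dense sets and such cheap protocols. We do not settle the question. We prove that no construction of Behrend's type can answer it positively.

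For every prime $p$, we give an exponential upper bound on the density of every corner-free set in $\F_p^n\times\F_p^n$ that is pulled back, along arbitrary maps, from an abelian group without $p$-torsion. Over $\F_2$ such a set has size $O(3.968^n)$, and size at most $3.564^n$ when one of the maps is injective. We deduce that Eval needs $\Omega(n)$ bits as soon as \emph{one} player is limited to messages of Behrend's kind and to polynomials of bounded degree. The other two players are unrestricted.

The proofs combine the polynomial method with a reduction to the sums-differences problem of Katz and Tao. For that problem we also prove the lower bounds $1.7924$ for three slopes and $1.6989$ for four slopes. The best earlier values known to us are below $1.779$ and $1.675$.
\end{abstract}

\section{Introduction}

We study upper bounds on corner-free sets in $\F_p^n\times\F_p^n$, and the lower bounds in communication complexity that they imply. Throughout, $p$ is a prime, $G=\F_p^n$, $N=p^n$, and logarithms are to base $2$.

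\subsubsection*{The corner problem and the Eval problem}

A \emph{corner} consists of three points $(x,y)$, $(x+\lambda,y)$, $(x,y+\lambda)$ of $G\times G$ with $\lambda\ne0$. We identify $G\times G$ with
\[
L=\{(x,y,z)\in G^3 : x+y+z=0\}.
\]
A corner is then a triple of points $(x,y,z')$, $(x',y,z)$, $(x,y',z)$ of $L$ with $x+y+z\neq0$. We call the first point its \emph{centre}. The \emph{density} of $S\subseteq L$ is $|S|/N^2$.

In the NOF problem $\Eval_G$, each of three players sees two of $x,y,z\in G$, and they must decide whether $x+y+z=0$. Up to $O(\log n)$, the deterministic complexity of this problem is $\log(1/\alpha)$, where $\alpha$ is the largest density of a corner-free set \cite{CFL,LPS}.

\subsubsection*{Known bounds}

Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ} used combinatorial degenerations to construct corner-free sets of size $3.39^n$ over $\F_2$ and $7^{n-o(n)}$ over $\F_3$. A computer search later raised the first base to $3.42$ \cite{FunSearch}. In the other direction, Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} proved that corner-free sets have density at most $\exp(-n^{\Omega(1)})$. No exponential upper bound is known. It is shown in \cite{CFTZ} that slice rank and related parameters of the corner tensor cannot give one, because the corner hypergraph has induced matchings of nearly full size.

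\subsubsection*{Constructions of Behrend type}

The constructions of dense corner-free sets over the integers \cite{Behrend,LS,Green} share one plan. They map the three coordinates into a lattice, keep the points on which addition has no carry, and then use convexity in the lattice. The following definition allows any maps in the first step and any rule in the last.

\begin{definition}\label{def:behrend}
A \emph{labelling} of $S\subseteq L$ consists of an abelian group $\Gamma$ with no element of order $p$, and maps $u,v,w\colon G\to\Gamma$, such that
\[
u(x)+v(y)+w(z)=0\qquad\text{for all }(x,y,z)\in S.
\]
The labelling is \emph{injective} if $u$ is injective. We say that $S$ is of \emph{Behrend type} if it has a labelling such that
\[
S=\{(x,y,z)\in L : (u(x),v(y),w(z))\in P\}
\]
for some $P\subseteq\{(a,b,c)\in\Gamma^3:a+b+c=0\}$.
\end{definition}

Every set with an injective labelling is of Behrend type.

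\begin{example}\label{ex:behrend}
For odd $p$, let $u=v=w$ lift each coordinate to the integer in $(-p/2,p/2)$ that represents it. For $p=2$, let $u=v=-w$ lift it to $\{0,1\}$. The labels sum to zero on at least a $(3/4)^n$ fraction of $L$. Among these points keep those with the most popular value of $\|u(x)-v(y)\|^2$. The result has density $\Omega((3/4)^n/(np^2))$, and it is corner-free by the parallelogram law. The sets of size $7^{n-o(n)}$ in \cite{CFTZ} have the same labelling, up to a translation.
\end{example}

\subsection{Does Behrend's construction have a finite field version?}

The central open question is the following \cite{CFTZ}.

\begin{problem}\label{prob:main}
Does every corner-free subset of $\F_p^n\times\F_p^n$ have density $2^{-\Omega(n)}$? Equivalently, does $\Eval_{\F_p^n}$ require $\Omega(n)$ bits?
\end{problem}

The authors of \cite{JLLOS} consider a positive answer plausible because no Behrend-type construction is known in this setting. We prove that there is none. If elements of order $p$ were allowed in Definition~\ref{def:behrend}, every set would be of Behrend type, with $\Gamma=G$. So Problem~\ref{prob:main} asks exactly whether this one hypothesis can be removed from our result.

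\subsection{Upper bounds for sets of Behrend type}

\begin{theorem}[Thm.~\ref{thm:main} and Thm.~\ref{thm:F2}]\label{thm:intro}
Let $S\subseteq\F_p^n\times\F_p^n$ be corner-free and of Behrend type.
\begin{itemize}
\item The density of $S$ is at most $2^{-c_pn+O(1)}$, where $c_p>0$ depends only on $p$.
\item If $p=2$, then $|S|\le 4\cdot 3.968^n$.
\item If $p=2$ and the labelling is injective, then $|S|\le 2^{11n/6}<3.564^n$.
\end{itemize}
\end{theorem}

For injective labellings the constant $c_p$ can be taken independent of $p$ (Corollary~\ref{cor:injective}). So Example~\ref{ex:behrend} is optimal among them, for all $p$ at once, up to the constant in the exponent. Theorem~\ref{thm:main} also allows a bounded number of nested labellings, as well as algebraic conditions in characteristic $p$. Corollary~\ref{cor:supersat} shows that dense sets of this kind have polynomially many corners, so they cannot be repaired by deleting a point from each corner.

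The proof has two steps. First, a dense set cannot use many labels. Multiplication by $p$ kills $G$ but is injective on $\Gamma$, and sumset inequalities cannot reconcile these two facts when there are many labels. Over $\F_2$, a labelled set turns out to be an instance of the sums-differences problem of Katz and Tao \cite{KT}, which is where $11/6$ comes from. The idea of playing dilation against reduction modulo $2$ also appears in \cite{GMT}, and our treatment of dilates follows Bukh \cite{Bukh}.

Second, the points with given labels form a box $L\cap(X\times Y\times Z)$, and a dense box contains a corner. For this we adapt the argument by which Pohoata and Zakharov \cite{PZskew} apply the polynomial method \cite{CLP,EG} to skew corners. We bound the rank of a matrix built from the set, and not a parameter of the corner tensor, so the induced matching barrier does not apply.

\subsection{A linear lower bound for Eval when one player is restricted}

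Consider the player who sees $x$ and $y$. We call a message of this player
\begin{itemize}
\item a \emph{Behrend message} if it consists of the value $u(x)+v(y)+w(-x-y)$ together with any function of the pair $(u(x),v(y))$, where $u,v,w$ are maps from $G$ to an abelian group with no element of order $p$;
\item a \emph{message of degree $D$} if it is the value of a polynomial over $\F_p$ of degree at most $D$ in the coordinates of $x$ and $y$.
\end{itemize}
The maps and polynomials may depend on the transcript so far, and every message takes at least one bit. Any function of $x$ alone, of $y$ alone or of $x+y$ alone is a Behrend message. So is the announcement of a carry vector and a squared distance, on which the protocol of Linial and Shraibman \cite{LS} is built.

\begin{theorem}\label{thm:protocol}
Fix $p$ and $D$. Suppose that in a deterministic protocol for $\Eval_{\F_p^n}$, one player sends only Behrend messages and messages of degree $D$. Then the protocol uses $\Omega(n)$ bits.
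\end{theorem}

There is no restriction on the number of rounds or on the other two players.

\subsection{Lower bounds for the sums-differences problem}

Write $\pi_r(a,b)=a+rb$ and $\pi_\infty(a,b)=b$. For a finite set of slopes $R$, let $\SD(R)$ be the least $\sigma$ such that
\[
|E|\le \max_{r\in R}|\pi_r(E)|^{\sigma}
\]
for every finite $E\subseteq\Z\times\Z$ on which $\pi_{-1}$ is injective. These exponents control the arithmetic approach to the Kakeya conjecture. Katz and Tao \cite{KT} proved $\SD(\{0,1,\infty\})\le 11/6$ and $\SD(\{0,1,2,\infty\})\le 7/4$. Lemm \cite{Lemm} gave the lower bounds $1.77898$ and $1.61226$. A large computer search \cite{GGTW} improved the first only in the eighth decimal place, and improved the second to $1.668$. As far as we know, later searches have not passed $1.675$ for the second.

\begin{theorem}[Thm.~\ref{thm:three} and Thm.~\ref{thm:four}]
We have
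\[
\SD(\{0,1,\infty\})\ge \log\sqrt{12}>1.7924,\qquad
\SD(\{0,1,2,\infty\})\ge \frac{\log 50}{\log 10}>1.6989 .
\]
\end{theorem}

The first example also shows that the exponent $11/6=1.833\ldots$ in our bound for injectively labelled sets (Lemma~\ref{lem:KT}) cannot be lowered below $1.7924$.

\subsection{Limitations}

Problem~\ref{prob:main} remains open, and we do not improve the bound of \cite{JLLOS} for unrestricted sets. In particular, our results do not bound the full strength of combinatorial degenerations. For instance, every labelling of the eleven-point block in \cite{CFTZ} satisfies $2(v(01)-v(10))=0$, and it follows that none of its three maps is injective. Our bounds also weaken exponentially with the number of nested labellings.

\section{Upper bounds from labellings and the polynomial method}

In this section we define the class of sets that we can handle. We then prove the two steps of the argument separately and combine them.

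\subsection{Rank and depth}

\begin{definition}
A set $T\subseteq L$ has \emph{rank at most $r$} if there are functions $f_i,g_i,h_i\colon G\to\overline{\F}_p$ with
\begin{equation}\label{eq:rank}
T=\Bigl\{(x,y,z)\in L:\ \sum_{i=1}^r f_i(x)g_i(y)h_i(z)\ne0\Bigr\}.
\end{equation}
The \emph{fibres} of a labelling of $T$ are the sets $T_{a,b}=\{(x,y,z)\in T: u(x)=a,\ v(y)=b\}$. We say that $T$ has \emph{type $(0,r)$} if it has rank at most $r$. We say that it has \emph{type $(h,r)$} if it has a labelling all of whose fibres have type $(h-1,r)$.
\end{definition}

A box has rank at most $1$. The nonempty fibres of a set of Behrend type are boxes, so such a set has type $(1,1)$. The trivial labelling shows that a set of type $(0,r)$ has type $(1,r)$. The intersection of sets of types $(1,r)$ and $(1,r')$ has type $(1,rr')$: use the product of the two labellings, and multiply the functions in \eqref{eq:rank}.

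For protocols we need a one-sided form of corner-freeness. For $S\subseteq T\subseteq L$, we say that $S$ is \emph{corner-free in $T$} if no corner has its centre in $T$ and its other two points in $S$. Every corner-free set is corner-free in itself.

\subsection{Polynomial method}

Let $M$ be the number of monomials in $n$ variables with all exponents below $p$ and total degree at most $(p-1)n/3$. By \cite{EG}, we have $M\le\gamma_p^nN$ for a constant $\gamma_p<1$, and one may take $\gamma_2=3/2^{5/3}$.

\begin{lemma}\label{lem:rank}
Let $T$ be given by \eqref{eq:rank}. There is a set $Z_0\subseteq G$ of size at most $rM$, depending only on $h_1,\dots,h_r$, with the following property. If $S$ is corner-free in $T$ and $z\notin Z_0$, then at most $2rM$ points of $S$ have third coordinate $z$. In particular, $S$ has density at most $3r\gamma_p^n$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of functions $G\to\overline{\F}_p$ given by polynomials of degree at most $2(p-1)n/3$. Replacing each exponent $e$ by $p-1-e$ shows that $\mathcal P$ has codimension at most $M$. Hence
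\[
U=\{\phi\colon G\to\overline{\F}_p \ :\ \phi h_i\in\mathcal P\text{ for all }i\}
\]
has codimension at most $rM$. Its set $Z_0$ of common zeros therefore has at most $rM$ elements. Since the field is infinite, some $\phi\in U$ is nonzero everywhere outside $Z_0$. Define the matrix
\[
Q(x,y)=\sum_{i=1}^r f_i(x)\,g_i(y)\,(\phi h_i)(-x-y).
\]
Every monomial of $(\phi h_i)(-x-y)$ has degree at most $(p-1)n/3$ in $x$ or in $y$. So each summand has rank at most $2M$, as in \cite{CLP}, and $Q$ has rank at most $2rM$.

Let $z\notin Z_0$, and let $(x_j,y_j,z)$ for $1\le j\le s$ be the points of $S$ with third coordinate $z$. Then $Q(x_j,y_j)\ne0$ for all $j$. Suppose that $Q(x_j,y_k)\ne0$ with $j\neq k$. Then $(x_j,y_k,-x_j-y_k)$ lies in $T$, and it is the centre of a corner whose other points are $(x_k,y_k,z)$ and $(x_j,y_j,z)$. This is excluded. So $Q$ has a nonsingular diagonal $s\times s$ submatrix, and $s\le2rM$. Summing over $z$ gives $|S|\le rM\cdot N+N\cdot 2rM$.
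\end{proof}

\subsection{Dense labelled sets have large fibres}

We use three standard facts about finite nonempty subsets of an abelian group; see \cite[Chapters 2 and 6]{TV}. We write $kA$ for the $k$-fold sumset and $\lambda\cdot A$ for the dilate.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers theorem.} There is an absolute constant $C_0$ with the following property. Let $K\ge2$, $|A|,|B|\le N$ and $E\subseteq A\times B$. If $|E|\ge N^2/K$ and $|\{a+b:(a,b)\in E\}|\le N$, then some $A'\subseteq A$ has $|A'|\ge K^{-C_0}N$ and $|A'-A'|\le K^{C_0}|A'|$.
\item \emph{Pl\"unnecke--Ruzsa inequality.} If $|A-A|\le K|A|$, then $|kA-lA|\le K^{k+l}|A|$.
\item \emph{Ruzsa covering lemma.} If $|A+B|\le K|A|$, then $B$ is covered by at most $K$ translates of $A-A$.
\end{itemize}

Given a labelling of $S$, we work in the group $G\times\Gamma$. Put $\tilde x=(x,u(x))$ and $\tilde y=(y,v(y))$, and let
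\begin{equation}\label{eq:E}
E=\{(\tilde x,\tilde y):(x,y,z)\in S\}.
\end{equation}
On $E$ we have $\tilde x+\tilde y=(-z,-w(z))$. So each of $\tilde x$, $\tilde y$ and $\tilde x+\tilde y$ takes at most $N$ values.

\begin{lemma}\label{lem:class}
There is an absolute constant $C_1$ with the following property. If $S\subseteq L$ has density $\alpha>0$ and a labelling, then some $(x,y,z)\in S$ satisfies
\[
|u^{-1}(u(x))|\ge(\alpha/2)^{C_1\log p}N .
\]
\end{lemma}

\begin{proof}
Apply the Balog--Szemer\'edi--Gowers theorem to $E$ and its two projections, and put $K=(2/\alpha)^{C_0}$. We obtain a set $A'$ of elements $\tilde x$ coming from points of $S$, with $|A'|\ge N/K$ and $|A'-A'|\le K|A'|$. Let $H=A'-A'$. Then $|A'+3H|\le K^7|A'|$, so $3H\subseteq H+J$ for a set $J$ with $|J|\le K^7$.

We claim that for every integer $\lambda\ge1$ there is a set $J_\lambda$ with $\lambda\cdot H\subseteq H+J_\lambda$ and $|J_\lambda|\le K^{7\log\lambda}$. For $\lambda=1$ take $J_1=\{0\}$. For $\lambda=2\lambda'+e$ with $e\in\{0,1\}$, we have
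\[
\lambda\cdot H\subseteq 2\cdot(H+J_{\lambda'})+H\subseteq 3H+2\cdot J_{\lambda'}\subseteq H+J+2\cdot J_{\lambda'},
\]
and the claim follows by induction. Since $p\cdot A'$ lies in a translate of $p\cdot H$,
\[
|A'+p\cdot A'|\le K^{7\log p}\,|A'+H|\le K^{10\log p}\,|A'|.
\]
On the other hand, $\tilde x_1+p\tilde x_2=(x_1,\,u(x_1)+p\,u(x_2))$. This element determines both $x_1$ and $u(x_2)$, because $\Gamma$ has no element of order $p$. So $u$ takes at most $K^{10\log p}$ values on $A'$. One of them is taken at least $K^{-11\log p}N$ times.
\end{proof}

\begin{corollary}\label{cor:injective}
For every prime $p$, a set with an injective labelling has density at most $2\cdot2^{-n/C_1}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:class} gives $(\alpha/2)^{C_1\log p}\le p^{-n}$.
\end{proof}

\begin{lemma}\label{lem:fibre}
There is an absolute constant $C$ with the following property. If $S\subseteq L$ has density $\alpha>0$, then every labelling of $S$ has a fibre of density at least $2(\alpha/2)^{C\log p}$.
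\end{lemma}

\begin{proof}
Let $\delta=(\alpha/8)^{C_1\log p}$. Call a level set of $u$ or $v$ \emph{small} if it has fewer than $\delta N$ elements. The points of $S$ for which $x$ lies in a small level set of $u$ have density less than $\alpha/4$, since otherwise Lemma~\ref{lem:class} applied to these points gives a contradiction. By symmetry the same holds for $y$ and $v$. The remaining points have density at least $\alpha/2$ and lie in at most $\delta^{-2}$ fibres. So some fibre has density at least $\alpha\delta^2/2\ge(\alpha/2)^{1+6C_1\log p}$. We may take $C=6C_1+2$.
\end{proof}

\subsection{The main bound and its consequences}

\begin{theorem}\label{thm:main}
Let $T\subseteq L$ have type $(h,r)$, and let $S$ be corner-free in $T$. Then $S$ has density at most
\[
2\,(3r\gamma_p^n)^{(C\log p)^{-h}}.
\]
\end{theorem}

\begin{proof}
Let $\alpha>0$ be the density of $S$. For $h=0$ the bound follows from Lemma~\ref{lem:rank}. For $h\ge1$, the labelling of $T$ is also a labelling of $S$. By Lemma~\ref{lem:fibre}, some fibre $S_{a,b}$ has density at least $2(\alpha/2)^{C\log p}$. This fibre is corner-free in $T_{a,b}$, which has type $(h-1,r)$. By induction,
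\[
(\alpha/2)^{C\log p}\le(3r\gamma_p^n)^{(C\log p)^{-(h-1)}}.\qedhere
\]
\end{proof}

The case $S=T$ and $h=r=1$ is the first statement of Theorem~\ref{thm:intro}. The averaging argument of Varnavides \cite{Var} turns the theorem into a counting statement.

\begin{corollary}\label{cor:supersat}
For all $p$ and $h$ there is a constant $C'$ with the following property. A set of type $(h,r)$ and density $\alpha$ contains at least $(\alpha/2r)^{C'}N^3$ corners, if those with $\lambda=0$ are included.
\end{corollary}

\begin{proof}
Let $k$ be the least positive integer for which the bound of Theorem~\ref{thm:main} in dimension $k$ is at most $\alpha/2$. Then $p^k\le(2r/\alpha)^{O_{p,h}(1)}$. If $k>n$, then the $\alpha N^2$ corners with $\lambda=0$ suffice.

Otherwise, choose a uniformly random $k$-dimensional subspace $W\le G$ and a uniformly random coset of $W\times W$. With probability at least $\alpha/2$, the set has density greater than $\alpha/2$ in this coset. Its restriction to the coset again has type $(h,r)$, so in that case it contains a corner. A coset has fewer than $p^{3k}$ corners, and a uniformly random corner of a random coset is a uniformly random corner of $L$. So the set contains at least an $\alpha p^{-3k}/2$ fraction of the $N^2(N-1)$ corners.
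\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
By symmetry, assume that the restricted player sees $x$ and $y$. Let the protocol use $b$ bits. Some accepting transcript occurs on a set $S\subseteq L$ of density at least $2^{-b}$. Let $T\supseteq S$ consist of the points $(x,y,z)\in L$ for which the restricted player's messages are consistent with this transcript.

Suppose that $(x,y,z')\in T$ and $(x',y,z),(x,y',z)\in S$. On input $(x,y,z)$ all three players follow the transcript, so the protocol accepts and $x+y+z=0$. Thus $S$ is corner-free in $T$.

The set $T$ is an intersection with one term for each message of the restricted player. A Behrend message with announced sum $g$ contributes a set of Behrend type, with labelling $(u,v,w-g)$. There are at most $b$ polynomial messages. Together they contribute a set whose indicator is a polynomial in $(x,y)$ of degree at most $k=(p-1)Db$. Expanding it into monomials shows that this set has rank at most $r=\binom{2n+k}{k}$. Hence $T$ has type $(1,r)$.

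There is $\varepsilon=\varepsilon(p,D)>0$ such that $b\le\varepsilon n$ implies $r\le\gamma_p^{-n/2}$. In that case Theorem~\ref{thm:main} gives $2^{-b}\le2(3\gamma_p^{n/2})^{1/(C\log p)}$. Either way, $b=\Omega(n)$.
\end{proof}

\subsection{Explicit bounds over $\F_2$}

In characteristic $2$, the set \eqref{eq:E} has few sums but many differences. The next proof is that of Katz and Tao \cite{KT}, with multiplicities kept track of.

\begin{lemma}\label{lem:KT}
Let $p=2$, and let $S\subseteq L$ have a labelling. Suppose that at most $m$ points of $S$ share any given values of $z$ and $u(x)$. Then $|S|^6\le mN^{11}$. The same holds with the roles of the three coordinates permuted.
\end{lemma}

\begin{proof}
Let $E$ be as in \eqref{eq:E}. The difference $\tilde x-\tilde y=(z,\,u(x)-v(y))$ determines $z$, and hence $u(x)+v(y)=-w(z)$. It therefore determines $2u(x)$, and hence $u(x)$. So each difference occurs at most $m$ times on $E$.

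Let $V=\{(a,b,b'):(a,b),(a,b')\in E\}$. By the Cauchy--Schwarz inequality, $|V|\ge|S|^2/N$. Define maps on $V$ by
\[
F_1=(a+b,\,a+b'),\qquad F_2=(b,\,b'),\qquad F_3=(a+b,\,b').
\]
Each takes at most $N^2$ values. A \emph{chain} is a tuple $(t_0,t_1,t_2,t_3)\in V^4$ with $F_i(t_{i-1})=F_i(t_i)$ for $i=1,2,3$.

Choose $t_0$ uniformly, and then choose each $t_i$ uniformly subject to $F_i(t_i)=F_i(t_{i-1})$. Every $t_i$ is uniform on $V$, so each of the three steps adds entropy at least $\log|V|-2\log N$. Hence there are at least $|V|^4/N^6$ chains.

For an upper bound, write $t_i=(a_i,b_i,b_i')$. In a chain,
\[
a_3-b_3'=(a_2+b_2-b_3)-b_2'=a_2-b_3+b_0-b_0'.
\]
So, given $(t_0,a_2,b_3)$, there are at most $m$ choices for $(a_3,b_3')$. The rest of the chain is then forced:
\[
b_1'=b_2'=b_3',\qquad b_1=b_2=a_3+b_3-a_2,\qquad a_1=a_0+b_0-b_1 .
\]
Thus $|V|^4/N^6\le m|V|N^2$, which gives $|S|^6\le N^3|V|^3\le mN^{11}$.
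\end{proof}

\begin{theorem}\label{thm:F2}
Let $p=2$. A set with an injective labelling has at most $2^{11n/6}$ points. A corner-free set of Behrend type has at most $4\cdot3.968^n$ points.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:KT} with $m=1$.

For the second, let $\beta=\gamma_2^n$, so that $M\le\beta N$. For each value $c$ of $w$, let $Z_0(c)$ be the set given by Lemma~\ref{lem:rank} for $r=1$ and $h_1$ the indicator of $w^{-1}(c)$. Split $S$ into three parts according to $z$.
\begin{itemize}
\item $S_1$ consists of the points with $|w^{-1}(w(z))|\le\beta^{6/7}N$. Lemma~\ref{lem:KT}, with the coordinates permuted, gives $|S_1|\le\beta^{1/7}N^2$.
\item $S_2$ consists of the remaining points with $z\in Z_0(w(z))$. At most $\beta^{-6/7}$ values of $w$ occur here, so $|S_2|\le\beta^{-6/7}MN\le\beta^{1/7}N^2$.
\item $S_3$ is the rest. Points of $S_3$ with given $z$ and $u(x)$ lie in a single fibre. This fibre is a corner-free box with third side $w^{-1}(w(z))$, so by Lemma~\ref{lem:rank} there are at most $2M$ such points. Lemma~\ref{lem:KT} gives $|S_3|\le(2\beta)^{1/6}N^2$.
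\end{itemize}
Altogether $|S|\le4\beta^{1/7}N^2$, and $4\gamma_2^{1/7}<3.968$.
\end{proof}

\section{Lower bounds for the sums-differences problem}

We start from large sets of lattice points on which $\pi_{-1}$ is far from injective, and then pass to a random subset that respects addition. The possibility of trading the size of the projections against injectivity is related to the homogeneous form of the problem studied by Pohoata and Zakharov \cite{PZkakeya}. Discrete Gaussian examples on $\Z$ were used by Tao \cite{Tao}. Our examples are high-dimensional. We may work in $\Z^D$ instead of $\Z$, since a suitable homomorphism $\Z^D\to\Z$ is injective on any given finite set.

\subsection{Random thinning}

\begin{lemma}\label{lem:thin}
Let $R\subseteq\{0,1,2,\infty\}$ and $1\le m\le V$. Let $E_0\subseteq\Z^D\times\Z^D$ be finite, with $|\pi_r(E_0)|\le V$ for all $r\in R$. For each $e\in E_0$, let $\Delta(e)\subseteq\Z^D\setminus\{0\}$ have at most $m$ elements. Then there is $E\subseteq E_0$ with $|E|\ge|E_0|/(1152m^2)$ such that, for all $r\in R$,
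\[
|\pi_r(E)|\le 32V/m\qquad\text{and}\qquad \pi_r(e')-\pi_r(e)\notin\Delta(e)\quad\text{for all } e,e'\in E.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(24m)$. Choose $\theta\in(\R/\Z)^D$ and $s_1,s_2\in\R/\Z$ uniformly and independently. Say that $e=(a,b)\in E_0$ \emph{survives} if
\[
\theta\cdot a\in s_1+[0,\delta]\qquad\text{and}\qquad\theta\cdot b\in s_2+[0,\delta].
\]
This event has probability $\delta^2$ and is independent of $\theta$. Call $\xi\in\Z^D$ \emph{short} if $\theta\cdot\xi$ is within $3\delta$ of $0$. A nonzero vector is short with probability $1/(4m)$. If $e$ and $e'$ both survive, then $\pi_r(e')-\pi_r(e)$ is short for all $r\in R$.

Condition on the survival of $e$. With probability at least $3/4$, no element of $\Delta(e)$ is short, and we then call $e$ \emph{clean}. The expected number of values of $\pi_r$ on the survivors is at most $1+V/(4m)\le2V/m$. By Markov's inequality, with probability at least $3/4$ this number is at most $32V/m$ for every $r\in R$. Call that event $\mathcal G$.

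So each $e$ is a clean survivor, with $\mathcal G$ holding, with probability at least $\delta^2/2$. Hence some outcome in $\mathcal G$ has at least $\delta^2|E_0|/2$ clean survivors. Let $E$ be the set of these.
\end{proof}

\subsection{Two examples}

Let $D$ be large and even, let $\varepsilon=3/\sqrt D$, and define
\[
\Omega=\{(s,t)\in\R^D\times\R^D:\ 1-\varepsilon\le\|s\|^2,\|t\|^2\le1,\ |s\cdot t|\le\varepsilon\}.
\]
For independent uniform points $s,t$ of the unit ball we have $\mathbb E(s\cdot t)^2\le1/D$ and $\Pr[\|s\|^2<1-\varepsilon]=o(1)$. So $\Omega$ has at least half the volume of the product of two unit balls. On $\Omega$,
\[
\|\lambda s+\mu t\|^2=(\lambda^2+\mu^2)(1+O(\varepsilon)).
\]
We take $\rho$ very large in terms of $D$, so that numbers of lattice points are given by volumes up to a factor of $2$. Let $V_0$ be the volume of the ball of radius $\rho$. The symbols $\approx$, $\lesssim$ and $\gtrsim$ ignore factors $e^{O(\sqrt D)}$, such as the effect on a volume of multiplying the radius by $1+O(\varepsilon)$.

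\begin{theorem}\label{thm:three}
We have $\SD(\{0,1,\infty\})\ge\log\sqrt{12}$. Moreover, for $p=2$ and large even $n$, there are subsets of $L$ of size $12^{n/2}e^{-O(\sqrt n)}$ with an injective labelling.
\end{theorem}

\begin{proof}
Let $E_0$ consist of the integer points
\[
(a,b)=\rho\bigl(s,\ -\tfrac12s+\tfrac{\sqrt3}2t\bigr),\qquad (s,t)\in\Omega .
\]
Then $|E_0|\approx(3/4)^{D/2}V_0^2$. The vectors $a$, $b$ and $a+b$ all lie in a ball $B$ of radius $\rho(1+O(\varepsilon))$, so we may take $V\approx V_0$. Let $\Delta(e)$ consist of the nonzero $\xi\in2\Z^D$ such that $\pi_r(e)+\xi\in B$ for some $r\in\{0,1,\infty\}$. We may take $m\approx 2^{-D}V_0$.

Lemma~\ref{lem:thin} gives a set $E$ with
\[
|E|\gtrsim(3/4)^{D/2}\,4^D=12^{D/2}
\]
such that reduction modulo $2$ is injective on each of $\pi_0(E)$, $\pi_1(E)$ and $\pi_\infty(E)$. In particular, these three sets have at most $2^D$ elements each. Since $a-b\equiv a+b\pmod2$, the value of $a-b$ determines $a+b$, and hence $(a,b)$. So $\pi_{-1}$ is injective on $E$. Letting $D\to\infty$ proves the first statement.

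For the second, take $n=D$ and reduce the triples $(a,b,-a-b)$ modulo $2$. Label each residue that occurs in a given coordinate by its unique lift there. Label all other residues by arbitrary lifts.
\end{proof}

\begin{theorem}\label{thm:four}
We have $\SD(\{0,1,2,\infty\})\ge\log50/\log10$.
\end{theorem}

\begin{proof}
Let $E_0$ consist of the integer points $(a,b)$ such that $(a+b,b)=\rho(s,t)$ for some $(s,t)\in\Omega$, and the first $D/2$ coordinates of $a$ are even. Then $|E_0|\approx2^{-D/2}V_0^2$.

The vectors $a+b$ and $b$ take $\lesssim V_0$ values. The vectors $a=\rho(s-t)$ and $a+2b=\rho(s+t)$ lie in a ball of radius $\sqrt2\rho(1+O(\varepsilon))$ and in a sublattice of index $2^{D/2}$. So they also take $\lesssim V_0$ values, and we may take $V\approx V_0$.

Now fix $q=a-b$. Then $2q+5b=\rho(2s+t)$, so $b$ lies in a ball of radius $\rho(1+O(\varepsilon))/\sqrt5$ that depends only on $q$. In addition, the first $D/2$ coordinates of $b$ have the same parity as those of $q$. So every fibre of $\pi_{-1}$ on $E_0$ has at most $m$ points, for some $m\approx10^{-D/2}V_0$.

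For $e=(a,b)$, let $\Delta(e)$ be the set of vectors $b'-b$, where $(a',b')$ ranges over the other points in the fibre of $e$. Lemma~\ref{lem:thin} gives a set $E$ on which $\pi_{-1}$ is injective, with
\[
|E|\gtrsim2^{-D/2}\,10^D=50^{D/2}\qquad\text{and}\qquad|\pi_r(E)|\lesssim10^{D/2}\quad\text{for }r\in\{0,1,2,\infty\}.
\]
Letting $D\to\infty$ completes the proof.
\end{proof}

\end{document}
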